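\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf G}
\newcommand{\Surv}{\mathrm{Surv}}

\begin{document}
\title{A short proof of the exponential rate\\ for the contact process extinction time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schapira and Valesin showed that, on several families of finite random graphs, the logarithm of the extinction time of the contact process is asymptotic to a positive constant times the number of vertices, whenever the infection rate exceeds the critical value of the line. We give a simpler proof of their theorem for all the models they consider: Bernoulli percolation, random interlacements and their vacant set, excursion sets of the Gaussian free field, random geometric graphs and Galton-Watson trees. Beyond the graphical construction, the only facts we quote about the contact process are two classical estimates on a line segment. No decay of correlations is needed for the underlying graphs.
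\end{abstract}

\section{Introduction}
In this paper we give a short proof of a theorem of Schapira and Valesin \cite{SV21} on the time it takes the contact process to die out on a large random graph.

The contact process describes an infection spreading on a graph $G$. An infected vertex recovers at rate $1$, and infects each of its neighbors at rate $\lambda>0$; see \cite{Lig} for background. When $G$ is finite the infection eventually disappears. We write $\tau_G$ for the time at which this happens if every vertex is initially infected, and $|G|$ for the number of vertices. Let $\lambda_c(\Z)$ be the critical infection rate on the integer line.

For large $\lambda$, one expects $\log\tau_G$ to be asymptotically proportional to $|G|$ along any sufficiently regular sequence of graphs. This was proved throughout the supercritical phase for segments by Durrett and Schonmann \cite{DS} and for boxes of $\Z^d$ by Mountford \cite{Mo}. Truncated regular trees, in the phase of local survival, were treated in \cite{CMMV}. For $\lambda>\lambda_c(\Z)$, a lower bound of the right order holds on all connected graphs of bounded degree \cite{MMVY}, and a slightly weaker one on all connected graphs \cite{SV17}.

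Schapira and Valesin \cite{SV21} obtained the exact asymptotics for the following sequences $(\G_n)$. Put $B_n=[-n,n)^d$. In cases 1 to 6, $\G_n$ is a component with the most vertices in the restriction to $B_n$ of the random graph indicated. Definitions are recalled in Sections~\ref{s:perc} and~\ref{s:GW}.
\begin{enumerate}
\item Supercritical Bernoulli bond percolation on $\Z^d$, $d\ge2$.
\item Supercritical Bernoulli site percolation on $\Z^d$, $d\ge3$.
\item Random interlacements on $\Z^d$, $d\ge3$, at any level $u>0$.
\item The vacant set of random interlacements on $\Z^d$, $d\ge3$, at a small enough level $u>0$.
\item The excursion set of the Gaussian free field on $\Z^d$, $d\ge3$, above a low enough level $h$.
\item The supercritical random geometric graph in $\R^d$, $d\ge2$.
\item Here $\G_n$ consists of generations $0$ to $n$ of a supercritical Galton-Watson tree whose offspring law has finite variance. The tree is conditioned either to be infinite or to reach generation $n$.
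\end{enumerate}

\begin{theorem}[\cite{SV21}]\label{thm:main}
Let $\lambda>\lambda_c(\Z)$. In each of the seven cases there is a deterministic $\gamma\in(0,\infty)$ such that
\[
\frac{\log\tau_{\G_n}}{|\G_n|}\xrightarrow{n\to\infty}\gamma\quad\text{in probability.}
\]
\end{theorem}

The proof in \cite{SV21} imports three results on general graphs: a product inequality for mean extinction times from \cite{SV17}, and the two lower bounds mentioned above. For the lattice models it then runs an induction over scales, with a covariance estimate at each step. The geometric graph and the tree need further arguments. We quote none of these three results, and we simplify the proof in three ways.

First, we reprove the product inequality (Proposition~\ref{prop:split}) from a short coupling argument. We force one infection path to run back and forth along a geodesic. This has only a polynomial cost, and by Harris' inequality the other paths are then likely to meet it. The star graphs and lit configurations of \cite{SV17} are not needed.

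Second, we apply the inequality to the whole trace of the infinite cluster in a box, without asking whether that trace is connected. Each of its components reaches the boundary, so the errors are of surface order up to a logarithm, and are summable over dyadic scales. A box is thereby compared with blocks of \emph{fixed} size, to which the ergodic theorem applies. On the tree, generations replace dyadic scales, and the same elementary criterion (Lemma~\ref{lem:conv}) gives the limit.

Third, summability of the errors reduces the positivity of $\gamma$ to a crude bound at a single scale. A family of disjoint segments provides this bound, whatever the degrees.

Several ideas come from earlier work. The product inequality is Proposition~2.9 of \cite{SV17}, with less explicit constants, and has precursors in \cite{MMVY,CMMV}; our deduction of it from a coupling estimate follows \cite{SV17}. Crossing a segment in order to intercept infection paths is a device of \cite{MMVY}, and joining forward and backward paths in a distinguished subgraph is the strategy of \cite{SV17}. The decompositions into blocks and into subtrees are those of \cite{Mo,CMMV,SV21}, and playing a weak lower bound against summable errors also appears in \cite{MMVY,SV21}. Superadditivity with summable errors goes back to de Bruijn and Erd\H{o}s \cite{dBE}. Counting pieces of an infinite cluster on the boundary of a box is familiar from \cite{BK} and \cite[Chapter~10]{Pen}.

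Section~\ref{s:prelim} contains everything that concerns the contact process. Cases 1 to 6 are treated together in Section~\ref{s:perc}, and case 7 in Section~\ref{s:GW}.

\subsection{Notation and conventions for graphs}
Graphs are simple, undirected and locally finite. Subgraphs need not be induced. If the vertices of $G$ lie in $\R^d$ and $U\subseteq\R^d$, then $G\cap U$ is the subgraph induced by the vertices in $U$. We fix $\lambda>\lambda_c(\Z)$ and write $x_+=\max(x,0)$. The letter $C$ denotes a finite constant which may change from line to line. It depends only on $\lambda$ and, from Section~\ref{s:perc} on, on the model.

\section{Preliminaries on the contact process on finite graphs}\label{s:prelim}
We use the graphical construction \cite{Lig} on a finite graph $G=(V,E)$. Each vertex carries a Poisson process of recovery marks of rate $1$, each oriented edge carries a Poisson process of arrows of rate $\lambda$, and these are all independent. An \emph{infection path} moves forward in time, avoids recovery marks, and jumps only along arrows. The process started from $A\subseteq V$ is the set $\xi^A_t$ of vertices $y$ such that some infection path leads from $A\times\{0\}$ to $(y,t)$. Reversing both time and the arrows preserves the law of the construction. An event is \emph{increasing} if it is preserved by adding arrows and deleting recovery marks. Harris' inequality states that increasing events are positively correlated \cite[Theorem~20.4]{LP}.

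For a finite graph $G$, connected or not, define
\[
F(G)=\sum_{K\text{ component of }G}\log\E[\tau_K].
\]
When $G$ is random, the expectation in this definition is over the contact process only. We begin with some standard bounds (compare \cite[Lemma~4.5]{MMVY}).

\begin{lemma}\label{lem:basic}
If $G=(V,E)$ is finite and connected, then for all $s,t>0$,
\begin{gather}
\P(\tau_G\le1)\ge e^{-|V|-2\lambda|E|},\qquad \P(\tau_G\le t)\le t/\E[\tau_G],\label{eq:basic}\\
\P\big(|\log\tau_G-F(G)|>s\big)\le2e^{-s}.\label{eq:conc}
\end{gather}
Moreover, $0\le F(G)\le|V|+2\lambda|E|$ for every finite graph.
\end{lemma}
\begin{proof}
For the first bound, require that $[0,1]$ contain no arrow, and a recovery mark at every vertex. For the second, monotonicity gives $\P(\tau_G>jt)\le\P(\tau_G>t)^j$, whence $\E[\tau_G]\le t/\P(\tau_G\le t)$. This and Markov's inequality give \eqref{eq:conc}. The last assertion follows by applying \eqref{eq:basic} with $t=1$ to each component $K$, and noting that $\E[\tau_K]\ge1$.
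\end{proof}

The assumption $\lambda>\lambda_c(\Z)$ enters only through the following classical estimates; see \cite[Proposition~2.1]{MMVY}, or \cite[Lemma~2.4]{SV17} for a detailed proof. Let $\sigma_\ell$ be the first time at which the contact process on the segment $\{0,\dots,\ell\}$, started from $\{0\}$, infects $\ell$. There is $c_0>0$ such that, for all $\ell\ge1$,
\[
\P(\sigma_\ell\le\ell/c_0)\ge c_0,\qquad \E[\tau_{\{0,\dots,\ell\}}]\ge e^{c_0\ell}.
\]
Fix $c=c_0/(1+\lambda)$ for the rest of the paper. The rightmost site ever infected advances at rate at most $\lambda$, so $\P(\sigma_\ell<c\ell)\le\lambda c$ by Markov's inequality. Therefore
\begin{equation}\label{eq:line}
\P(c\ell\le\sigma_\ell\le\ell/c)\ge c,\qquad F(\{0,\dots,\ell\})\ge c\ell.
\end{equation}

\begin{lemma}\label{lem:couple}
There is $C$ such that, for every connected graph $G=(V,E)$ with $M\ge2$ vertices and every non-empty $A\subseteq V$,
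\[
\P\big(\xi^A_{M^C}=\xi^V_{M^C}\big)\ge M^{-C}.
\]
\end{lemma}
\begin{proof}
Let $D$ be the diameter of $G$ and let $\Gamma$ be a geodesic with $D$ edges. Set
\[
L=2D/c,\qquad k=\lceil c^{-2}\log(2M)\rceil,\qquad t=(k+1)L.
\]
Say that an infection path \emph{sweeps} $\Gamma$ if some portion of it goes from one end of $\Gamma$ to the other inside $\Gamma$. From any space-time point, with probability at least $c^2$, some infection path sweeps $\Gamma$ within time $L$. Indeed, apply \eqref{eq:line} along a geodesic to an end of $\Gamma$, and then, by the strong Markov property, along $\Gamma$.

Fix $z\in A$. Let $\mathcal B$ be the increasing event that some infection path $\beta$ starting at $(z,0)$ lies in $\Gamma$ throughout $[L,t]$. It occurs if the infection reaches an end of $\Gamma$ by time $L$ and then makes $\lceil t/(cD)\rceil$ successive sweeps, back and forth, each lasting at least $cD$. Since $t/(cD)\le C\log M$, \eqref{eq:line} gives
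\[
\P(\mathcal B)\ge c^{\,1+\lceil t/(cD)\rceil}\ge M^{-C}.
\]

Now fix $y\in V$ and put $t_j=t-jL$ for $0\le j\le k$. Let $U_j(y)$ be the event that $(y,t)$ is reached by an infection path starting at time $t_j$, but no infection path ending at $(y,t)$ sweeps $\Gamma$ during $[t_j,t]$. These events decrease with $j$. For $j<k$, condition on the construction in $[t_j,t]$ and, on $U_j(y)$, choose $w$ such that an infection path leads from $(w,t_j)$ to $(y,t)$. By time reversal, with conditional probability at least $c^2$, some infection path ending at $(w,t_j)$ sweeps $\Gamma$ during $[t_{j+1},t_j]$. This event excludes $U_{j+1}(y)$. Both it and $\mathcal B$ are increasing in the construction before time $t_j$, so Harris' inequality yields
\[
\P(\mathcal B\cap U_{j+1}(y))\le(1-c^2)\,\P(\mathcal B\cap U_j(y)).
\]
Hence $\P(\mathcal B\cap U_k(y))\le\P(\mathcal B)/(2M)$. With probability at least $\P(\mathcal B)/2$, then, $\mathcal B$ occurs and none of the events $U_k(y)$, $y\in V$, does.

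On that event, let $y\in\xi^V_t$. Some infection path ending at $(y,t)$ sweeps $\Gamma$ during $[L,t]$. Since $\Gamma$ is a segment and almost surely no two arrows are simultaneous, this path meets $\beta$. Following $\beta$ up to the meeting point and the other path afterwards shows that $y\in\xi^A_t$. Thus $\xi^A_t=\xi^V_t$. The equality persists at later times, and $t\le M^C$.
\end{proof}

We can now prove the product inequality, in a form that allows disconnected graphs.

\begin{proposition}\label{prop:split}
If $G$ is a finite graph and $H$ is a subgraph of $G$ with $N$ components, then
\[
F(H)\le F(G)+CN\log(1+|G|).
\]
\end{proposition}
\begin{proof}
Since $F$ is non-negative and adds over components, we may assume that $G=(V,E)$ is connected, that $M=|G|\ge2$, and that $N\ge1$. Let $C_1$ be the constant of Lemma~\ref{lem:couple}. At the beginning of each time interval of length $M^{C_1}$, if $\xi^A$ is non-empty, the lemma gives it a chance at least $M^{-C_1}$ of coalescing with the process restarted from $V$, and hence with $\xi^V$. So if $T\ge2$ is a large enough fixed power of $M$, then for all $A$,
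\[
\P(\varnothing\ne\xi^A_T\ne\xi^V_T)\le(1-M^{-C_1})^{\lfloor T/M^{C_1}\rfloor}\le e^{-M-\lambda M^2}\le p,
\]
where $p=\P(\tau_G\le2T)$ and the last step uses \eqref{eq:basic}. It follows that $\P(\xi^A_T\ne\varnothing,\ \xi^A_{2T}=\varnothing)\le2p$. By the Markov property at time $(j-1)T$,
\[
\P(jT<\tau_G\le(j+1)T)\le2p
\]
for $j\ge1$, and this is trivial for $j=0$. With $\mu=\E[\tau_G]\ge1$, we get
\[
\tfrac12\le\P(\tau_G\le2\mu)\le\P(\tau_G\le\lceil\mu\rceil T)\le2p\lceil\mu\rceil\le4p\mu.
\]
On the other hand, the processes restricted to the components $H_1,\dots,H_N$ of $H$ are independent, and all are extinct by time $\tau_G$. Using \eqref{eq:basic} again,
\[
\frac1{8\mu}\le p\le\prod_{i=1}^N\P(\tau_{H_i}\le2T)\le(2T)^Ne^{-F(H)}.
\]
Taking logarithms completes the proof.
\end{proof}

All our limits will come from the following variant of Fekete's lemma.

\begin{lemma}\label{lem:conv}
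Let $X_n$ and $W$ be non-negative random variables such that $\E[W]=1$ and $a_n=\E[X_n]$ is bounded. Suppose that $\varepsilon_k\to0$ and that, for every $k\ge2$,
\begin{equation}\label{eq:criterion}
\limsup_{n\to\infty}\E[(a_kW-X_n)_+]\le\varepsilon_k.
\end{equation}
Then $X_n\to aW$ in $L^1$ for a constant $a$, and $a\ge a_k-\varepsilon_k$ for every $k\ge2$.
\end{lemma}
\begin{proof}
Let $a=\limsup a_n$. Letting $k\to\infty$ along a subsequence on which $a_k\to a$, we obtain $\E[(aW-X_n)_+]\to0$. Hence
\[
\E|X_n-aW|=a_n-a+2\,\E[(aW-X_n)_+]
\]
has non-positive upper limit. The last assertion holds because $a_k-a_n\le\E[(a_kW-X_n)_+]$.
\end{proof}

\section{Percolation-type models}\label{s:perc}
\subsection{General model}
Let $\G$ be a random graph with vertices in $\R^d$, $d\ge2$, and let $\G_n$ be a largest component of $\G\cap B_n$. Denote by $\G_\infty$ the union of the infinite components of $\G$, and by $\mathbf S_r$ the set of vertices whose component has $\ell^1$-diameter at least $r$. Write
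\[
\Lambda_r=[-r,r]^d,\qquad Q_n=[0,n)^d,\qquad w(U)=\sum_{x\in\G\cap U}(1+\deg_{\G}x).
\]
We make three assumptions.
\begin{itemize}
\item[(A1)] The law of $\G$ is invariant and ergodic under the translations of $\Z^d$, and $\G_\infty$ is almost surely non-empty.
\item[(A2)] $\E[w(Q_1)]<\infty$, and there is an integer $R\ge1$ such that all edges have length at most $R$ and any two distinct vertices at distance less than $1/R$ are adjacent.
\item[(A3)] With probability $1-o(r^{-2d})$ as $r\to\infty$, the set $\mathbf S_r\cap\Lambda_r$ is non-empty and any two vertices of $\mathbf S_{r/10}\cap\Lambda_r$ are connected in $\G\cap\Lambda_{2r}$.
\end{itemize}

\begin{theorem}\label{thm:perc}
Under \textup{(A1)--(A3)}, $|\G_n|^{-1}\log\tau_{\G_n}$ converges in probability to a constant $\gamma\in(0,\infty)$.
\end{theorem}

If $U$ is a union of unit cells of the lattice, then $\E[w(U)]\le C\operatorname{vol}(U)$. By Lemma~\ref{lem:basic},
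\begin{equation}\label{eq:weight}
F(H)\le(1+\lambda)\,w(U)\quad\text{for every subgraph $H$ of }\G\cap U.
\end{equation}
Also, the mean ergodic theorem gives
\begin{equation}\label{eq:theta}
\frac{|\G_\infty\cap B_n|}{(2n)^d}\xrightarrow{L^1}\theta:=\E|\G_\infty\cap Q_1|\in(0,\infty).
\end{equation}
Assumption (A3) is used only to locate $\G_n$, by the usual chaining of boxes (as in \cite{SV21}).

\begin{proposition}\label{prop:giant}
Let $r=\lfloor\sqrt n\rfloor$. With probability tending to one, $\G_n$ is a component of $\G_\infty\cap B_n$ and contains $\G_\infty\cap B_{n-5r}$.
\end{proposition}
\begin{proof}
By a union bound, we may assume that the event in (A3) holds at scales $r$ and $2r$ around every point of $\Z^d\cap B_n$. For neighbors $x,x'\in\Z^d\cap B_{n-5r}$, the sets $\mathbf S_r\cap(x+\Lambda_r)$ and $\mathbf S_r\cap(x'+\Lambda_r)$ are then non-empty, and all their vertices are connected in $x+\Lambda_{4r}\subseteq B_n$. So a single component $K$ of $\G\cap B_n$ contains $\mathbf S_r\cap B_{n-5r}$, and in particular $\G_\infty\cap B_{n-5r}$. By \eqref{eq:theta}, with probability tending to one, $K\subseteq\G_\infty$ and $|K|\ge\theta n^d$.

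Consider any other component with more than $r$ vertices. Its vertices lie in $B_n\setminus B_{n-5r}$, or belong to a finite component of $\G$ with more than $r$ vertices. By stationarity and dominated convergence, the expected number of such vertices in $B_n$ is $o(n^d)$. Hence $\G_n=K$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Define
\[
f(U)=F(\G_\infty\cap U),\qquad X_n=f(Q_n)/n^d,\qquad a_n=\E[X_n].
\]
The sequence $(a_n)$ is bounded by \eqref{eq:weight}.

\smallskip\noindent\emph{Step 1: convergence of $X_n$.}
If $U$ is a rectangular box with sides at most $s$, where $s\ge1$, then $\G_\infty\cap U$ has at most $Cs^{d-1}$ components. Indeed, each component is joined by an edge to the outside of $U$, so it has a vertex within distance $R$ of $\partial U$, and vertices of different components are at least $1/R$ apart.

Fix $2\le k\le n$ and $z\in\{-k+1,\dots,0\}^d$. For $s=k,2k,4k,\dots$, let $Y_s$ be the sum of $f(Q\cap Q_n)$ over the tiles $Q=z+sx+Q_s$, $x\in\Z^d$. Once $s\ge2n$, a single tile covers $Q_n$, and $Y_s=f(Q_n)$. Suppose $s<2n$. Each tile $Q$ of side $2s$ is the union of $2^d$ tiles $Q'$ of side $s$, and Proposition~\ref{prop:split} gives
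\[
\sum_{Q'\subseteq Q}f(Q'\cap Q_n)-f(Q\cap Q_n)\le Cs^{d-1}\log(1+|\G\cap Q|).
\]
By Jensen's inequality the right-hand side has mean at most $Cs^{d-1}\log s$. At most $C(n/s)^d$ tiles $Q$ meet $Q_n$, so $\E[(Y_s-Y_{2s})_+]\le Cn^d(\log s)/s$. Summing over $s$,
\[
\E[(Y_k/n^d-X_n)_+]\le\varepsilon_k:=C(\log k)/k.
\]
Discard from $Y_k$ the tiles not contained in $Q_n$, and average over the $k^d$ values of $z$. This gives
\[
\E\bigg[\bigg(\frac1{n^d}\sum_{x\in\{0,\dots,n-k\}^d}\frac{f(x+Q_k)}{k^d}-X_n\bigg)_+\bigg]\le\varepsilon_k.
\]
For fixed $k$, the average in this display tends to $a_k$ in $L^1$, by the mean ergodic theorem. Thus \eqref{eq:criterion} holds with $W=1$, and $X_n$ converges in $L^1$ to a constant $a\ge\sup_{k\ge2}(a_k-\varepsilon_k)$.

\smallskip\noindent\emph{Step 2: positivity of $a$.}
Let $k$ be large and $\ell=\lceil\log^2k\rceil$. Place in $Q_k$ a family of $N=\lfloor k/(2R\ell+1)\rfloor^d$ disjoint lattice cubes of side $2R\ell+1$. The central unit cell of each cube meets $\G_\infty$ with a probability $q>0$ that does not depend on $k$. When it does, the cube contains a self-avoiding path of $\G_\infty$ with $\ell$ edges. Apply Proposition~\ref{prop:split} to the union of these paths, one per such cube. By \eqref{eq:line} and Jensen's inequality,
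\[
\E[f(Q_k)]\ge N(qc\ell-C\log k).
\]
So $a_k\ge(\log k)^{-2d}>\varepsilon_k$ for large $k$, and $a>0$.

\smallskip\noindent\emph{Step 3: conclusion.}
By stationarity, $f(B_n)/(2n)^d\to a$ in probability. On the event of Proposition~\ref{prop:giant}, the components of $\G_\infty\cap B_n$ other than $\G_n$ lie in $B_n\setminus B_{n-5r}$. By \eqref{eq:weight}, both $f(B_n)-F(\G_n)$ and $|\G_\infty\cap B_n|-|\G_n|$ then lie between $0$ and $(1+\lambda)\,w(B_n\setminus B_{n-5r})$, which has mean $o(n^d)$. Hence, in probability,
\[
F(\G_n)/(2n)^d\to a,\qquad|\G_n|/(2n)^d\to\theta.
\]
The theorem follows from \eqref{eq:conc}, with $\gamma=a/\theta$.
\end{proof}

\subsection{The lattice models}
For subgraphs of $\Z^d$, assumption (A2) holds with $R=1$. The other two assumptions are known, and we rely on the same literature as \cite{SV21}.

\medskip\noindent\textbf{Bond percolation.}
Edges of $\Z^d$ are kept independently with a probability $p>p_c$, so (A1) holds. Moreover, for each $\varepsilon>0$, outside an event whose probability decays faster than any power of $r$,
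\begin{equation}\label{eq:unique}
\begin{array}{c}
\G\cap\Lambda_r\text{ has a component of diameter at least }r,\\
\text{and no other component of diameter at least }\varepsilon r.
\end{array}
\end{equation}
See \cite[Section~7.4]{G}, or \cite{Pis} for $d\ge3$ and \cite{CM} for $d=2$. The first half of (A3) is immediate from \eqref{eq:unique}. For the second half, note that for large $r$ every vertex of $\mathbf S_{r/10}\cap\Lambda_r$ lies in a component of $\G\cap\Lambda_{2r}$ of diameter at least $r/10$, and apply \eqref{eq:unique} in $\Lambda_{2r}$ with $\varepsilon=1/20$.

\medskip\noindent\textbf{Site percolation, interlacements and the free field.}
In cases 2 to 5, $\G$ is induced by a random subset of $\Z^d$. In case 2, sites are kept independently with a supercritical probability. In case 3 the subset is $\mathcal I^u$, whose law is determined by $\P(\mathcal I^u\cap K=\varnothing)=e^{-u\operatorname{cap}(K)}$ for finite $K$. In case 4 it is $\Z^d\setminus\mathcal I^u$. In case 5 it is $\{x:\varphi_x\ge h\}$, where $\varphi$ is the centered Gaussian field whose covariance is the Green function of simple random walk.

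Drewitz, R\'ath and Sapozhnikov \cite[Sections~2.1--2.4]{DRS} verify their conditions P1 and S1 for these four models. Condition P1 is invariance and ergodicity. Condition S1 says that each of the two events in (A3) fails with probability at most $\exp\{-(\log r)^{1+\Delta}\}$, for some $\Delta>0$ and all large $r$; it implies that $\G_\infty$ is non-empty. Thus (A1) and (A3) hold. In cases 4 and 5, the restriction on $u$ and $h$ refers, as in \cite{SV21}, to the range in which S1 holds.

\subsection{Random geometric graph}
The vertices form a Poisson process of unit intensity in $\R^d$, and two of them are adjacent when their distance is less than a given supercritical radius $\rho$. Assumption (A1) is standard. Assumption (A2) holds for any integer $R\ge\max(\rho,1/\rho)$, since Poisson variables have finite second moments. Property \eqref{eq:unique} holds, again up to a probability decaying faster than any power of $r$, by \cite[Proposition~10.13]{Pen}. It implies (A3) as above. This proves Theorem~\ref{thm:main} in cases 1 to 6.

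\section{Galton-Watson trees}\label{s:GW}
We work with the unconditioned tree until the last paragraph. Let $m>1$ be the mean offspring number, $Z_n$ the size of generation $n$, and $\G_n$ the tree formed by generations $0$ to $n$. Let $\Surv$ be the event that the whole tree is infinite, and $q=\P(\Surv)>0$. Since the offspring variance is finite, $Z_n/m^n$ converges almost surely and in $L^2$ to a variable $W$ with $\E[W]=1$, and $W>0$ almost surely on $\Surv$ \cite[Chapter~I]{AN}. In particular,
\begin{equation}\label{eq:size}
\frac{|\G_n|}{m^n}\to\frac m{m-1}\,W\quad\text{almost surely.}
\end{equation}
Set $X_n=F(\G_n)/m^n$ and $a_n=\E[X_n]$. Lemma~\ref{lem:basic} gives $F(\G_n)\le(1+2\lambda)|\G_n|$, so $F(\G_n)$ is square integrable and $(a_n)$ is bounded.

\begin{claim}\label{cl:conv}
Condition \eqref{eq:criterion} holds with $\varepsilon_k=Ckm^{-k}$.
\end{claim}
\begin{proof}
For $j\le n$, let $Y_j$ be the value of $F$ on the forest formed by generations $n-j$ to $n$. Given $Z_{n-j}$, this forest consists of $Z_{n-j}$ independent copies of $\G_j$. Also $Y_n=F(\G_n)$. Removing the root of $\G_{j+1}$ leaves $Z_1$ components, so Proposition~\ref{prop:split}, applied to each tree rooted in generation $n-j-1$, gives
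\[
\E[(Y_j-Y_{j+1})_+]\le Cm^{n-j-1}\,\E\big[Z_1\log(1+|\G_{j+1}|)\big]\le Cjm^{n-j}
\]
for $1\le j<n$. The last step is Jensen's inequality given $Z_1$, together with $\E[\,|\G_{j+1}|\mid Z_1]\le1+CZ_1m^j$. Summing over $j\ge k$,
\[
\E[(Y_k/m^n-X_n)_+]\le Ckm^{-k}.
\]
It remains to check that $Y_k/m^n\to a_kW$ in $L^1$ for fixed $k$. This holds because
\[
\E\Big[\big(Y_k-Z_{n-k}\,\E[F(\G_k)]\big)^2\Big]=m^{n-k}\operatorname{Var}F(\G_k)=o(m^{2n})
\]
and $Z_{n-k}\,\E[F(\G_k)]/m^n=a_kZ_{n-k}/m^{n-k}$.
\end{proof}

\begin{claim}\label{cl:pos}
$\E[F(\G_{2\ell})]/\ell\to\infty$ as $\ell\to\infty$.
\end{claim}
\begin{proof}
Fix an integer $r\ge1$. Each individual of generation $\ell$ has an infinite line of descent with probability $q$, independently of the others, and $Z_\ell\to\infty$ on $\Surv$. So for large $\ell$, with probability at least $q/2$, there are $r$ individuals of generation $\ell$ having descendants in generation $2\ell$. Choose one such descendant for each, and let $H$ be the union of the paths from the root to the chosen vertices. The tree $H$ has at most $r(2\ell+1)$ vertices and contains $r$ disjoint paths with $\ell$ edges. By monotonicity of the extinction time, Proposition~\ref{prop:split} applied inside $H$, and \eqref{eq:line},
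\[
F(\G_{2\ell})\ge F(H)\ge r\big(c\ell-C\log(1+r(2\ell+1))\big).
\]
Thus $\liminf_\ell\E[F(\G_{2\ell})]/\ell\ge qcr/2$, and $r$ is arbitrary.
\end{proof}

By Claim~\ref{cl:conv} and Lemma~\ref{lem:conv}, $X_n\to aW$ in $L^1$ for a constant $a$. By Claim~\ref{cl:pos}, $a_{2\ell}>\varepsilon_{2\ell}$ for large $\ell$, so $a>0$. Combining this with \eqref{eq:size} and \eqref{eq:conc}, we find that
\[
\frac{\log\tau_{\G_n}}{|\G_n|}\to\gamma:=\frac{m-1}m\,a\in(0,\infty)
\]
in probability under $\P(\,\cdot\mid\Surv)$. The events $\{Z_n\ne0\}$ decrease to $\Surv$, so the same holds under $\P(\,\cdot\mid Z_n\ne0)$. This settles case 7 and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
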